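\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\PP}{\mathbb{S}_{\succeq 0}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Extreme positive semidefinite matrices with zeros]{On the ranks of
extreme positive semidefinite matrices with zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive semidefinite matrices that vanish at the non-edges of a graph
form a convex cone. The largest rank on an extreme ray of this cone is the
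sparsity order of the graph. Order one means that the graph is chordal, and
the graphs of order two were determined by Laurent. We treat all orders. Our
main result is that, for every $k$, the graphs of order at most $k$ are
characterized by excluding long chordless cycles and a finite, computable
list of further induced subgraphs. These graphs can therefore be recognized
in polynomial time. In contrast, we show that computing the order is NP-hard.
The main result rests on a second theorem: two vertices lie in the support of
a common extreme matrix if and only if no clique separates them.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a finite simple graph with vertex set $V$. Write $\SSS(G)$ for the
space of real symmetric $V\times V$ matrices that vanish at the non-edges of
$G$, and $\PP(G)$ for the cone of positive semidefinite matrices in $\SSS(G)$.
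A non-zero matrix on an extreme ray of $\PP(G)$ is called \emph{extreme for
$G$}. The \emph{sparsity order} $\ord(G)$, introduced by Agler, Helton,
McCullough and Rodman \cite{AHMR}, is the largest rank of an extreme matrix.
It is the least $k$ such that every matrix in $\PP(G)$ is a sum of matrices
in $\PP(G)$ of rank at most $k$.

A matrix $\Sigma\in\PP(G)$ of rank $d$ is the Gram matrix of vectors $u_v$,
$v\in V$, that span $\R^d$ and satisfy $u_v\perp u_w$ for all non-edges $vw$.
We call such a family a \emph{representation} of $G$. A symmetric $d\times d$
matrix $\Omega$ is \emph{compatible} with it if $u_v^T\Omega u_w=0$ for all
non-edges $vw$. The following criterion is from \cite[\S3]{AHMR}.

\begin{lemma}
\label{lem:dim}
The smallest face of $\PP(G)$ containing $\Sigma$ spans the space of matrices
in $\SSS(G)$ whose range lies in the range of $\Sigma$. This space is
isomorphic to the space of compatible matrices. Hence $\Sigma\ne0$ is extreme
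if and only if every compatible matrix is scalar.
\end{lemma}
\begin{proof}
A matrix $\Sigma'\in\SSS(G)$ satisfies $\Sigma\pm\varepsilon\Sigma'\succeq0$
for small $\varepsilon>0$ exactly when its range lies in that of $\Sigma$.
This means that $\Sigma'=(u_v^T\Omega u_w)$ for a unique compatible $\Omega$.
\end{proof}

\begin{example}
\label{ex:four}
Let $f,g$ be an orthonormal basis of $\R^2$. Assign $f,g$ to two opposite
vertices of a $4$-cycle, and $f+g,f-g$ to the other two. The equations
$f^T\Omega g=0$ and $(f+g)^T\Omega(f-g)=0$ force $\Omega$ to be scalar, so we
obtain an extreme matrix of rank two. \qed
\end{example}

Our starting point is the work of Drton and Yu \cite{DY}, who studied
parametrizations of $\PP(G)$ by Gaussian hidden variables. They showed that
these reach at most the cone generated by the extreme matrices of rank one.
The sparsity order tells how large the hidden variables must be in order to
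reach the whole cone; see Section~\ref{sec:stat}. By duality, the extreme
matrices also give the linear inequalities that decide whether a partial
matrix has a positive semidefinite completion.

The problem of describing the graphs of order at most $k$ goes back to
\cite{AHMR}. A \emph{hole} is a chordless cycle with at least four vertices,
and the graphs of order one are those without holes \cite{AHMR,PPS}. Laurent
\cite{Lau} proved a conjecture from \cite{AHMR} by showing that
$\ord(G)\le2$ if and only if $G$ has no hole with more than four vertices and
contains none of fifteen further graphs of order three as an induced
subgraph. She deduced a polynomial time recognition algorithm, and she also
settled the complex case; see \cite{HK} for another proof of the latter.
Higher orders have been studied for sparse complements \cite{HLW} and for
special classes such as complete bipartite \cite{GP} and series-parallel
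graphs \cite{SUY}. To our knowledge, neither a finite characterization nor a
polynomial time algorithm was known for any $k\ge3$.

A graph of order $d\ge2$ has an induced subgraph of order $d$ with at most
$d^2+d-2$ vertices. The difficulty is that deleting one vertex can lower the
order by an arbitrary amount, so a minimal graph of order greater than $k$
need not have order $k+1$. Cycles are not the only graphs with such a jump,
and the literal extension of Laurent's theorem is false.

\begin{example}
\label{ex:K4}
Replace each edge $ij$ of $K_4$, $i<j$, by a path $i,p_{ij},q_{ij},j$. The
longest hole of the resulting graph $G$ has $12$ vertices. Its proper induced
subgraphs have no $K_4$ minor, and a non-chordal graph with no such minor has
order two less than the length of its longest hole \cite{SUY}. So they have
order at most $10$. Now take an orthonormal basis $e,f_{ij},g_{ij}$ of
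$\R^{13}$ and put
\[
u_i=e+\sum_{j>i}f_{ij}-\sum_{j<i}(f_{ji}+g_{ji}),\qquad
u_{p_{ij}}=f_{ij}-g_{ij},\qquad u_{q_{ij}}=g_{ij}.
\]
A compatible matrix preserves the six planes $\langle f_{ij},g_{ij}\rangle$
and the line $\langle e\rangle$. It is scalar on each plane as in
Example~\ref{ex:four}, and the non-edges $ij$ make all the scalars equal.
Thus $\ord(G)\ge13$, although no induced subgraph has order $11$ and no hole
has order above $10$. \qed
\end{example}

We prove that, apart from the cycles, only finitely many induced subgraphs
have to be excluded for each $k$. Section~\ref{sec:extreme} collects basic
facts on extreme matrices. In Section~\ref{sec:separators} we show that two
vertices lie in the support of a common extreme matrix if and only if no
clique separates them (Theorem~\ref{thm:link}). Section~\ref{sec:large}
lists some graphs of large order. The finiteness theorem, for induced
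subgraphs and for induced minors, is Theorem~\ref{thm:main} in
Section~\ref{sec:finite}. In Section~\ref{sec:complexity} we show that
$\ord(G)\le k$ can be decided in polynomial time for every fixed $k$, and
that computing $\ord(G)$ is NP-hard (Theorem~\ref{thm:complexity}).
Section~\ref{sec:stat} returns to hidden variables.

\section{Extreme matrices and induced minors}
\label{sec:extreme}

We write $v\sim w$ for adjacency. For $X\subseteq V$, let $G[X]$ be the
induced subgraph, let $N(X)$ be the set of vertices outside $X$ with a
neighbor in $X$, and let $N[X]=X\cup N(X)$. We abbreviate $X\cup\{v\}$ and
$X\setminus\{v\}$ to $X+v$ and $X-v$. Two sets are \emph{complete} or
\emph{anticomplete} to each other if they are disjoint and all or none of the
pairs between them are edges. Cliques may be empty. A set $K$
\emph{separates} two vertices outside $K$ if they lie in different components
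of $G-K$. A set $Q$ is \emph{prime} if no clique of $G[Q]$ separates two
vertices in $G[Q]$. An \emph{induced minor} is obtained by deleting vertices
and contracting edges. If $F$ is a set of non-edges, then $G+F$ is the graph
with these edges added. The \emph{support} of a positive semidefinite matrix
is the set of indices of its non-zero rows.

We recall the following facts from \cite{AHMR,HPR,PPS}.

\begin{theorem}
\label{thm:known}
\begin{itemize}
\item[(i)] A graph has order one if and only if it is chordal.
\item[(ii)] The cycle $C_n$ has order $n-2$.
\item[(iii)] Passing to an induced subgraph does not increase the order.
\end{itemize}
\end{theorem}

We claim no novelty for the next two lemmas; compare \cite{AHMR,HPR,Lau}.

\begin{lemma}
\label{lem:basic}
Let $\Sigma$ be extreme for $G$, with rank $d$ and support $Q$.
\begin{itemize}
\item[(a)] The set $Q$ is prime.
\item[(b)] There is a set $W\subseteq Q$ with $|W|\le d^2+d-2$ such that, for
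every non-empty $W'$ with $W\subseteq W'\subseteq Q$, the submatrix
$\Sigma_{W',W'}$ has rank $d$ and is extreme for $G[W']$.
\item[(c)] For any set $F$ of non-edges, $\Sigma$ is a sum of at most $|F|+1$
matrices that are extreme for $G+F$. Hence $\ord(G)\le(|F|+1)\ord(G+F)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose that removing a clique divides $Q$ into non-empty anticomplete
sets $A$ and $B$. The orthogonal projection onto the span of the $u_v$,
$v\in A$, is then compatible and not scalar.

(b) The matrices $u_vu_w^T+u_wu_v^T$ of the non-edges span the symmetric
matrices of trace zero. Choose $\binom{d+1}2-1$ non-edges that give a basis,
and let $W$ consist of their ends. If $d\ge2$, the vectors indexed by $W$
span $\R^d$, because $yy^T$ is compatible for every $y$ orthogonal to them.
Now apply Lemma~\ref{lem:dim}. The case $d=1$ is trivial.

(c) The smallest face of $\PP(G+F)$ containing $\Sigma$ has dimension at most
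$|F|+1$. Apply Carath\'eodory's theorem.
\end{proof}

The convex cone generated by a closed, scaling invariant set of positive
semidefinite matrices is closed, because its section at trace one is compact.
To show that such a subcone of $\PP(G)$ is all of $\PP(G)$, it is thus enough
to consider positive definite matrices.

\begin{lemma}
\label{lem:contract}
Let $G'$ arise by contracting an edge $xy$ of $G$. Replacing $u_x$ and $u_y$
by $u_x+u_y$ defines a linear map $\PP(G)\to\PP(G')$ whose image contains all
positive definite matrices of $\PP(G')$. Consequently, passing to an induced
minor does not increase the order.
\end{lemma}
\begin{proof}
The map extends to a linear surjection $\SSS(G)\to\SSS(G')$. A preimage
$\Sigma_0$ of a positive definite matrix is positive definite on the
hyperplane $(e_x-e_y)^\perp$. For large $\lambda$, the matrix
$\Sigma_0+\lambda(e_x-e_y)(e_x-e_y)^T$ is then a positive definite preimage.
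The map does not increase ranks, so $\PP(G')$ is generated by its matrices of
rank at most $\ord(G)$.
\end{proof}

\begin{lemma}
\label{lem:realize}
Let $H=G+F$ and $Q\subseteq V$, and let $F_Q$ be the set of pairs in $F$ that
lie inside $Q$. Suppose $G-Q$ has $|F_Q|$ disjoint connected sets $Z$ such
that each $N_G(Z)\cap Q$ is a clique of $H$ containing all pairs of $F_Q$.
Then $H[Q]$ is an induced minor of the subgraph of $G$ induced by $Q$ and
these sets.
\end{lemma}
\begin{proof}
For each $xy\in F_Q$, contract one of the sets into $x$. This creates the
edge $xy$, and every edge created lies in one of the given cliques of $H$.
\end{proof}

\section{Clique separators}
\label{sec:separators}

The aim of this section is the following converse to
Lemma~\ref{lem:basic}(a).

\begin{theorem}
\label{thm:link}
Two distinct vertices $s,t$ of $G$ lie in the support of a common extreme
matrix if and only if no clique separates them.
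\end{theorem}

We regard $\PP(G-v)$ as the face of $\PP(G)$ on which row $v$ vanishes. Say
that the triple $(G,s,t)$ \emph{splits} if
\[
\PP(G)=\PP(G-s)+\PP(G-t).
\]
This holds exactly when no extreme matrix has both $s$ and $t$ in its
support. In particular, it fails if $s\sim t$.

Suppose $s$ has exactly two neighbors $a,b$, which are non-adjacent and
different from $t$. To \emph{merge} is to delete $s$, to replace $a$ and $b$
by one vertex $z$ adjacent to all their remaining neighbors, and to add a new
vertex $s'$ adjacent precisely to their remaining common neighbors. The
vertex $s'$ takes over the role of $s$. Merging lowers the number of vertices
by one.

\begin{lemma}
\label{lem:moves}
A triple that splits still splits after deleting a vertex other than $s,t$,
deleting an edge at $s$, contracting an edge disjoint from $\{s,t\}$, or
merging.
\end{lemma}
\begin{proof}
Let $\Sigma=B+C$ with $B\in\PP(G-s)$ and $C\in\PP(G-t)$. A zero row of
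$\Sigma$ is a zero row of $B$ and $C$, and row $s$ of $C$ equals row $s$ of
$\Sigma$. This settles the two deletions. Contraction is covered by
Lemma~\ref{lem:contract}.

Let $G'$ be the merged graph. Let $\Sigma'\in\PP(G')$ be positive definite,
with Gram vectors $v_z,v_{s'}$ and $v_w$, where $w$ runs through
$V\setminus\{a,b,s\}$. Take a vector $e$ orthogonal to all of these with
$|e|=|v_{s'}|$, and put $v_\pm=v_{s'}\pm e$. The Gram matrix $\Gamma$ of
$v_z,v_+,v_-$ and the $v_w$ is positive definite, and $\Gamma_{+-}=0$.
Perturb it symmetrically: add $\Gamma_{zw}/\lambda$ to $\Gamma_{+w}$ if
$w\sim a$, and subtract $\Gamma_{zw}/\lambda$ from $\Gamma_{-w}$ otherwise.
For large $\lambda$ the result is the Gram matrix of vectors
$u_z,u_+,u_-,u_w$. Put
\[
u_a=\lambda u_+,\qquad u_b=-\lambda u_-,\qquad u_s=u_z-u_a-u_b .
\]
Then $u_a\perp u_b$, and $u_s\perp u_w$ for all $w$. Also $u_a\perp u_w$ if
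$w\not\sim a$, and $u_b\perp u_w$ if $w\not\sim b$. So the Gram matrix
$\Sigma_\lambda$ of $u_a,u_b,u_s,u_w$ lies in $\PP(G)$. Write
$\Sigma_\lambda=B_\lambda+C_\lambda$ with $B_\lambda\in\PP(G-s)$ and
$C_\lambda\in\PP(G-t)$.

Let $\pi_\lambda$ be the linear map on Gram matrices that replaces
$u_a,u_b,u_s$ by $u_a+u_b+u_s$ in position $z$ and $(u_a-u_b)/(2\lambda)$ in
position $s'$. Then $\pi_\lambda(\Sigma_\lambda)\to\Sigma'$ as
$\lambda\to\infty$. Along a sequence, $\pi_\lambda(B_\lambda)$ and
$\pi_\lambda(C_\lambda)$ converge to positive semidefinite matrices $B'$ and
$C'$ with sum $\Sigma'$. Gram vectors $y_v$ of $B_\lambda$ satisfy $y_s=0$
and $y_a\perp y_b$, so $|y_a-y_b|=|y_a+y_b+y_s|$ stays bounded. Hence row
$s'$ of $B'$ vanishes, and $B'\in\PP(G'-s')$. Then $C'=\Sigma'-B'$ lies in
$\PP(G')$, and its row $t$ vanishes.
\end{proof}

Fix $t$. A set is \emph{flat} if it is a clique that does not contain $t$. A
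set $Q\ni t$ is \emph{rooted} (at $t$) if $G[Q\setminus K]$ is connected for
every flat $K$. Prime sets containing $t$ are rooted, and so are unions of
rooted sets. An \emph{ear} of $Q$ is a set $P\subseteq V\setminus Q$ of one
of two kinds: a single vertex whose neighborhood in $Q$ is not flat, or the
interior of an induced path $p_0,p_1,\dots,p_{r+1}$ with $r\ge1$ and both
ends in $Q$. An ear is \emph{minimal} if all its proper connected subsets
have flat neighborhoods in $Q$.

\begin{lemma}
\label{lem:ears}
\begin{itemize}
\item[(a)] Adding an ear to a rooted set gives a rooted set. Adding to a
prime set $Q$ an induced path that meets $Q$ exactly in its two ends gives a
prime set.
\item[(b)] If $Q\subsetneq Q'$ are rooted, then $Q'\setminus Q$ contains a
minimal ear of $Q$. It equals this ear if $Q$ is a maximal proper rooted
subset of $Q'$.
\item[(c)] A vertex $s\ne t$ lies in a rooted set if and only if no clique
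separates it from $t$.
\end{itemize}
\end{lemma}
\begin{proof}
A clique meets an induced path in at most two consecutive vertices, so every
other vertex of the path stays connected to an end outside the clique. A flat
set cannot contain a neighborhood that is not flat. This proves (a).

Let $C$ be a connected set outside $Q$ such that $N(C)\cap Q$ is not flat,
and let $P$ be a minimal connected subset with this property. If $|P|\ge2$,
then $t\notin N(P)$, so $N(P)\cap Q$ contains two non-adjacent vertices. A
shortest path joining them through $P$ has interior $P$. Thus $C$ contains a
minimal ear. For (b), take for $C$ a component of $G[Q'\setminus Q]$, and use
(a). For (c), let $Q$ be the largest rooted set. It has no ears, so every
component of $G-Q$ has a flat neighborhood, which separates it from $t$. The
converse is clear.
\end{proof}

\begin{lemma}
\label{lem:three}
Let $R$ be a maximal proper rooted subset of a rooted set $M$, and let
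$w\notin M$. Then one of the following holds.
\begin{enumerate}
\item The vertex $w$ is an ear of $R$.
\item The ear $M\setminus R$ has at least two vertices, and $w$ has two
non-consecutive neighbors on its path $p_0,\dots,p_{r+1}$.
\item We have $w\not\sim t$, and $M$ stays rooted when $w$ is contracted into
any one of its neighbors in $M$.
\end{enumerate}
In cases (1) and (2) there is a rooted set $R^*$ with
$R+w\subseteq R^*\subsetneq M+w$.
\end{lemma}
\begin{proof}
In case (1) put $R^*=R+w$. In case (2), replace the part of the path strictly
between the first and the last neighbor of $w$ by $w$, and add the new path
to $R$. If neither case holds, then $N(w)\cap R$ is flat, so the contraction
does not change $G[R]$. If $|M\setminus R|\ge2$, it creates no chord of the
path. Hence $M\setminus R$ remains an ear of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Necessity follows from Lemma~\ref{lem:basic}(a). For sufficiency, suppose
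that $(G,s,t)$ splits, that $s\ne t$ lies in a rooted set, and that $|V|$ is
minimal. By Lemma~\ref{lem:moves}, the four operations cannot lead to a
smaller graph in which $s$ lies in a rooted set. In particular, $V$ is the
only rooted set containing $s$.

\emph{Step 1: the set $Q=V-s$ is rooted.} Let $Q$ be a maximal proper rooted
subset of $V$. Then $P=V\setminus Q$ is a minimal ear containing $s$. If
$|P|\ge2$, label its path so that $p_1\ne s$. The set $N(p_1)\cap Q$ is flat
and contains $p_0$. So contracting $p_1$ into $p_0$ is allowed, does not
change $G[Q]$, and leaves $P-p_1$ an ear. This contradicts minimality.

Since $s\not\sim t$, the ear $s$ has two non-adjacent neighbors $a,b$. Delete
all other edges at $s$. We still have a minimal counterexample, and no proper
rooted subset of $Q$ contains both $a$ and $b$.

\emph{Step 2: every maximal proper rooted subset $R$ of $Q$ is $Q-a$ or
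$Q-b$.} The minimal ear $P=Q\setminus R$ contains one of $a,b$, say $b$.
Suppose $|P|\ge2$. If $a$ lies on the path of $P$, replace the part strictly
between $a$ and $b$ by $s$. This gives an ear of $R$, and hence a proper
rooted subset of $V$, that contains $s$. If $a$ is not on the path, label the
path so that $p_1\ne b$ and contract $p_1$ into $p_0$. As in Step 1, the set
$Q-p_1$ is then rooted, and $s$ is still an ear of it. Both cases contradict
minimality.

\emph{Step 3.} By Step 2 we may assume that $Q-b$ is rooted. Apply
Lemma~\ref{lem:three} with $M=Q-b$, $w=b$ and any $R$. Suppose (3) holds. If
$b$ has a neighbor $x\in M$ with $x\not\sim a$, contract $b$ into $x$. Then
$s$ is an ear of $M$. If there is no such $x$, merge. This gives $G[M]$
together with a vertex $s'$ adjacent to $N(b)\cap M$, which is not flat. Both
outcomes contradict minimality.

So (1) or (2) holds for every $R$. The proper rooted subset $R^*$ of $Q$
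contains $b$, so it does not contain $a$. It follows that no proper rooted
subset of $Q-b$ contains $a$. By Step 2 it also follows that $Q-a$ is rooted.
By symmetry, no proper rooted subset of $Q-a$ contains $b$. Therefore
$R^*=Q-a$.

In case (2), $a$ is the only vertex of the path omitted from $R^*$. Its two
neighbors on the path are thus adjacent to $b$. Merge and delete $z$. Then
$s'$ takes the place of $a$ in an ear of $R$, a contradiction.

In case (1), $R=Q-a-b$, and both $a$ and $b$ are ears of $R$. If
$N(a)\cap R\subseteq N(b)$, then merging and deleting $z$ makes $s'$ an ear
of $R$. So some $x\in R$ is adjacent to $a$ but not to $b$. Then $R\ne\{t\}$,
and Lemma~\ref{lem:three} applies with $R$ in the role of $M$ and $w=a$. No
proper rooted subset of $R+a=Q-b$ contains $a$, so (3) holds. Contract $a$
into $x$. The set $R$ stays rooted, and $b$ stays an ear of $R$ because
$x\notin N(b)$. The vertex $s$ now has the non-adjacent neighbors $x$ and
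$b$, so it is an ear of $R+b$. This is the final contradiction.
\end{proof}

From now on fix $k\ge1$, and put
\[
\beta=k^2+k,\qquad \gamma=2\beta+k+3 .
\]
Theorem~\ref{thm:link} and Lemma~\ref{lem:basic}(a),(b) give the following
purely combinatorial property of graphs of small order.

\begin{corollary}
\label{cor:witness}
If $\ord(G)\le k$, then any two vertices that are not separated by a clique
lie in a prime set with at most $\beta$ vertices.
\end{corollary}

We need a version with a local hypothesis.

\begin{proposition}
\label{prop:local}
Suppose that $H$ has no hole with more than $k+4$ vertices, and that
$\ord(H[W])\le k$ whenever $|W|\le\gamma$. If no clique of $H$ separates $s$
from $t$, then $s$ lies in a set of at most $\beta$ vertices that is rooted
at $t$.
\end{proposition}
\begin{proof}
Let $Q$ be the union of all rooted sets with at most $\beta$ vertices. If
$s\notin Q$, then $Q$ has a minimal ear $P$ by Lemma~\ref{lem:ears}. Suppose
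$r=|P|\ge3$. The set $K=N(\{p_2,\dots,p_{r-1}\})\cap Q$ is flat, so
$Q\setminus K$ is connected, and it contains $p_0$ and $p_{r+1}$. A shortest
path from $p_1$ to $p_r$ through $Q\setminus K$ forms a hole with $P$. Hence
$|P|\le k+3$ in all cases.

The set $P$ is an ear of a union of two of the rooted sets that make up $Q$.
So it lies in a rooted set $W$ with $|W|\le\gamma$. Applied to $H[W]$,
Corollary~\ref{cor:witness} gives $P\subseteq Q$, which is absurd.
\end{proof}

\section{Graphs of large order}
\label{sec:large}

An \emph{obstruction} is a graph of one of the following five kinds.
Adjacencies that are not specified are arbitrary, and named vertices are
distinct unless stated otherwise.

\begin{itemize}
\item[(O1)] The cycle $C_{k+3}$.
\item[(O2)] The complement of a perfect matching with $\binom{k+2}2-1$ edges.
\item[(O3)] Disjoint cliques $\{a_i,c_i\}$, $0\le i\le k$, where $a_i=c_i$ is
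allowed and $a_i\not\sim c_j$ for $i<j$, and vertices $w_0,\dots,w_k$
complete to these cliques, with $w_0\not\sim w_j$ for $j\ge1$.
\item[(O4)] A clique $\{a_0,\dots,a_k\}$, vertices $c_1,\dots,c_k$ with
$a_j\sim c_j$ and $a_i\not\sim c_j$ for $i<j$, and a vertex $v$ whose
neighbors are exactly $a_0,c_1,\dots,c_k$.
\item[(O5)] Disjoint cliques $A,B,C,D$ of size $k+1$, together with either
\begin{itemize}
\item[(a)] vertices $x,y$ that are equal or adjacent, where $x$ is
anticomplete to $C$ and $y$ is anticomplete to $A$, or
\item[(b)] a vertex $x$ and a set $E$ of $k$ vertices that are anticomplete
to each other and complete to $A$.
\end{itemize}
Here $A$ is anticomplete to $C$, $B$ is anticomplete to $D$, and $B\cup D$ is
complete to all other vertices.
\end{itemize}

\begin{proposition}
\label{prop:obstructions}
Every obstruction has order greater than $k$.
\end{proposition}
\begin{proof}
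For (O1) see Theorem~\ref{thm:known}. In the other cases we give a
representation for which every compatible matrix $\Omega$ is scalar. Let
$e_0,e_1,\dots$ be orthonormal, and put $\mathbf 1=e_0+\dots+e_k$.

For (O2), assign to the non-edges the pairs $(e_i,e_j)$, $0\le i<j\le k$, and
$(e_0+e_i,e_0-e_i)$, $1\le i\le k$.

For (O3), put $u_{a_i}=u_{c_i}=e_i$, and assign to $w_0,\dots,w_k$ an
orthogonal basis of $\R^{k+1}$ that starts with $\mathbf 1$. For (O4), put
$u_{a_0}=e_0$ and $u_v=\mathbf 1$, and put $u_{a_i}=e_i-e_0$ and
$u_{c_i}=e_i$ for $i\ge1$. In both cases the non-edges $a_ic_j$, $i<j$, make
$\Omega$ diagonal, and the non-edges at $w_0$ or $v$ make $\mathbf 1$ an
eigenvector.

For (O5), work in $\R^{2k+1}$. Let $\rho$ be the permutation matrix that
swaps $e_{2i-1}$ and $e_{2i}$, and $\rho'$ the one that swaps $e_{2i-2}$ and
$e_{2i-1}$, for $1\le i\le k$. Let the vectors of $B$ and $D$ span the two
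eigenspaces of $\rho'$. Let $Y_\pm$ be the span of the vectors
$e_{2i-1}\pm e_{2i}$. Put $u_x=e_0$ and let the vectors of $C$ span $Y_-$. In
case (a), put $u_y=e_0$ and let the vectors of $A$ span $Y_+$. In case (b),
give $E$ an orthogonal basis of $Y_+$ and let the vectors of $A$ span
$Y_++\langle e_0\rangle$. In both cases $\Omega$ commutes with $\rho'$ and
preserves $Y_+$, $Y_-$ and $\langle e_0\rangle$, so it commutes with $\rho$
too. Its eigenspace containing $e_0$ is invariant under $\rho$ and $\rho'$,
and hence is all of $\R^{2k+1}$.
\end{proof}

\section{Forbidden subgraphs}
\label{sec:finite}

We now come to the main result.

\begin{theorem}
\label{thm:main}
For every $k\ge1$ one can compute a number $N_k$ with the following
properties.
\begin{itemize}
\item[(i)] A graph has order at most $k$ if and only if all its induced
minors with at most $N_k$ vertices have order at most $k$.
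\item[(ii)] A graph has order at most $k$ if and only if it has no hole with
more than $k+2$ vertices and all its induced subgraphs with at most $N_k$
vertices have order at most $k$.
\end{itemize}
\end{theorem}

Call $G$ \emph{critical} if $\ord(G)>k$ and all proper induced minors have
order at most $k$. Call $G$ \emph{$n$-admissible} if it has no hole with more
than $k+2$ vertices and all its induced subgraphs with at most $n$ vertices
have order at most $k$. Two vertices $v,w$ are \emph{twins} if $N[v]=N[w]$.

A \emph{frame} of length $m$ is a configuration of one of two types. A
\emph{stable frame} consists of pairwise anticomplete connected sets
$Z_1,\dots,Z_m$, which are its \emph{members}. A \emph{ladder} consists of
disjoint cliques $\{a_1,\dots,a_m\}$ and $\{c_1,\dots,c_m\}$ such that
$a_i\sim c_j$ if and only if $j\le i$; its members are the $2m$ singletons. A
\emph{hub} of a frame is a vertex that lies in $N(Z)$ for every member $Z$.
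The \emph{fill} of the frame is the set of non-edges between hubs. Put
\[
\kappa=2k^2\binom{k+2}2 .
\]
We deduce the theorem from four lemmas, whose proofs occupy the rest of the
section. All bounds in them depend on $k$ and are computable.

\begin{lemma}
\label{lem:ladder}
There is a number $n_1$ such that every $n_1$-admissible graph $G$ with a
ladder of length $n_1$ has a ladder with the following properties. Its fill
$F$ has at most $\kappa$ elements, and every prime set of $G+F$ is disjoint
from more than $\kappa$ members.
\end{lemma}

\begin{lemma}
\label{lem:stable}
For every $L$ there is a number $n_2=n_2(L)$ such that every $n_2$-admissible
graph $G$ with a stable set of size $n_2$ and no ladder of length $L$ has a
stable frame of some length $M\ge2(\kappa+1)$ with the following properties.
Its fill $F$ has at most $\kappa$ elements, and every prime set of $G+F$
meets fewer than $M/(\kappa+1)$ members.
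\end{lemma}

\begin{lemma}
\label{lem:twins}
If a graph has no stable set of size $n$, no ladder of length $n$ and no
obstruction as an induced subgraph, then its number of twin classes is
bounded in terms of $n$.
\end{lemma}

\begin{lemma}
\label{lem:blowup}
If a critical graph has $r$ twin classes and no obstruction as an induced
minor, then its order is bounded in terms of $r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Theorem~\ref{thm:known} and
Lemma~\ref{lem:contract}.

(i) We must bound the number of vertices of a critical graph $G$. We may
assume that it exceeds $n_1$, $n_2(n_1)$ and the size of every obstruction.
Then $G$ has no obstruction as an induced minor, and it is admissible for
both numbers. By Lemma~\ref{lem:basic}(b) it suffices to bound $\ord(G)$. If
$G$ has no ladder of length $n_1$ and no stable set of size $n_2(n_1)$, this
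is done by Lemmas~\ref{lem:twins} and~\ref{lem:blowup}.

Otherwise Lemma~\ref{lem:ladder} or Lemma~\ref{lem:stable} gives a frame with
fill $F$, $|F|\le\kappa$, such that every prime set of $H=G+F$ is disjoint
from more than $\kappa$ members. Let $Q$ be a maximal prime set of $H$, and
let $Z$ be a member disjoint from $Q$. The set $N_G(Z)\cap Q$ contains all
hubs in $Q$. It is a clique of $H$, since otherwise an induced path through
$Z$ would enlarge $Q$ by Lemma~\ref{lem:ears}(a). By Lemma~\ref{lem:realize},
$H[Q]$ is a proper induced minor of $G$, so it has order at most $k$.
Lemma~\ref{lem:basic}(a),(c) now gives $\ord(H)\le k$ and
$\ord(G)\le(\kappa+1)k$.

(ii) Let $n_0$ be the bound from (i). Suppose that $G$ has no hole with more
than $k+2$ vertices, that $\ord(G)>k$, and that all proper induced subgraphs
have order at most $k$. We must bound $|V|$. Some graph $J$ of order greater
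than $k$ with at most $n_0$ vertices arises from $G$ by contracting disjoint
connected sets and deleting all other vertices. For each edge of $J$ choose
an edge of $G$ that gives rise to it. Within each of the connected sets, join
one vertex to the ends of the chosen edges by shortest paths. The subgraph
induced by all these vertices still has $J$ as an induced minor, so it is
$G$. Thus $V$ is covered by at most $n_0^2$ induced paths.

It follows that $G$ has no clique, and hence no ladder, of size
$L=2n_0^2+1$, and that it has a stable set of size at least $|V|/(2n_0^2)$.
If $|V|>2n_0^2\,n_2(L)$, then Lemma~\ref{lem:stable} applies, and $V$ is not
a union of $\kappa+1$ prime sets of $G+F$. But an extreme matrix for $G$ of
rank greater than $k$ has support $V$. By Lemma~\ref{lem:basic}(a),(c), $V$
is such a union. Hence $|V|\le2n_0^2\,n_2(L)$.
\end{proof}

In the next proof we choose a frame whose fill cannot be increased. This will
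make Proposition~\ref{prop:local} applicable to $G+F$. The device of growing
connected sets along a Ramsey-homogeneous sequence, used in the last step, is
familiar from structural graph theory; see for instance \cite{DMST}.

\begin{proof}[Proof of Lemmas~\ref{lem:ladder} and~\ref{lem:stable}]
We consider only frames of the type named in the lemma, and we put $L=0$ for
Lemma~\ref{lem:ladder}. Let $m_{\kappa+1}=L+\kappa+\gamma$. For
$j=\kappa,\dots,0$, choose $m_j\ge2(\gamma+4^\gamma m_{j+1})$ so large that
the application of Ramsey's theorem in Step 5, whose number of colors depends
only on $k$, extracts $m_{j+1}$ indices from $m_j/(\kappa+1)-2$. Let $n_1$,
respectively $n_2$, be $n=4m_0(1+\beta(\kappa+1))$. Every induced minor of
$G$ formed below uses at most $2m_0$ members with at most
$1+2\beta(\kappa+1)$ vertices each, and at most $2m_0$ other vertices. So it
has order at most $k$. In particular, it is not an obstruction.

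\emph{Step 1: choice of the frame.} Say that a frame has \emph{level} $j$ if
it has length $m_j$, its members have at most $1+2\beta j$ vertices, and its
fill has at least $j$ elements. There is a frame of level $0$. In a frame of
any level $j\le\kappa+1$, each hub has fewer than $k$ non-neighbors among the
hubs, because otherwise contracting members gives (O3). If the fill had more
than $\kappa$ elements, we could choose (O2) greedily among the hubs, since
each chosen non-edge rules out fewer than $2k^2$ non-edges. So the fill has
at most $\kappa$ elements, and there is no frame of level $\kappa+1$.

Fix a frame of the highest level $j$. Let $F$ be its fill, and put $H=G+F$,
$M=m_j$ and $m=m_{j+1}$. The word hub refers to this frame unless another one
is named. The maximality of $j$ has the following consequence.
\begin{itemize}
\item[$(*)$] If a frame of length $m$ has members with at most
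$1+2\beta(j+1)$ vertices, and its hubs include the original hubs, then its
hubs form a clique of $H$.
\end{itemize}

\emph{Step 2: small sets.} Let $|W|\le\gamma$. Among any $M/2$ indices there
are $m$ whose members avoid $W$ and have neighborhoods in $W$ that do not
depend on the index. For a ladder, call these neighborhoods
$W_a=N_G(a_i)\cap W$ and $W_c=N_G(c_i)\cap W$. For a stable frame, put
$W_a=W_c=N_G(Z_i)\cap W$. The set $W_0=W_a\cap W_c$ contains all hubs in $W$.
By $(*)$, it forms a clique of $H$ together with all the hubs.

We claim that $W_0$ separates $W_a\setminus W_c$ from $W_c\setminus W_a$ in
$H[W]$. If not, the frame is a ladder, and we take a shortest path between
these sets in $H[W\setminus W_0]$. It contains no hub, so it is a path of
$G$, and its interior avoids $W_a\cup W_c$. Call its first vertex $a_0$ and
contract the rest to a vertex $v$. With $k$ of the chosen pairs $a_i,c_i$
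this gives (O4).

\emph{Step 3: $H$ satisfies the hypotheses of Proposition~\ref{prop:local}.}
To see that $\ord(H[W])\le k$ for $|W|\le\gamma$, we may assume that $W$ is
prime in $H$. By Step 2, one of $W_a,W_c$ then equals $W_0$. So at least
$m\ge|F|$ members outside $W$ have neighborhood $W_0$ in $W$. By
Lemma~\ref{lem:realize}, $H[W]$ is an induced minor of $G$ of the kind
described at the start.

Suppose that $v_0,\dots,v_l$ is a hole of $H$ with $l\ge k+4$. It is not a
hole of $G$, so we may assume $v_0v_l\in F$. It contains no third hub, and
hence $v_0,\dots,v_l$ is an induced path of $G$. Apply Step 2 to
$W=\{v_2,\dots,v_{k+3}\}$. No vertex of $W$ is adjacent to the hub $v_0$ in
$H$, so $W_0$ is empty. As $W$ is connected, $W_a$ or $W_c$ is empty. Thus
some member $Z$ is anticomplete to $W$. The union of $Z$ with the rest of the
path is connected in $G$, and its only neighbors in $W$ are $v_2$ and
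$v_{k+3}$. A shortest path through this union extends $W$ to a hole of $G$
with more than $k+2$ vertices, a contradiction.

\emph{Step 4: ladders.} Suppose a prime set of $H$ misses at most $\kappa$
members. Then it contains some $a_p$ with $p\le\kappa+1$ and some $c_q$ with
$q\ge M-\kappa$. By Proposition~\ref{prop:local}, $c_q$ lies in a set $W$
with $|W|\le\beta$ that is rooted at $a_p$ in $H$. Apply Step 2 with the
indices strictly between $p$ and $q$. Then $a_p\in W_a\setminus W_c$ and
$c_q\in W_c\setminus W_a$, so the clique $W_0$ separates them in $H[W]$. This
contradiction proves Lemma~\ref{lem:ladder}.

\emph{Step 5: stable frames.} Suppose a prime set $Q$ of $H$ meets at least
$M/(\kappa+1)$ members, and choose $p_i\in Q\cap Z_i$ in each of them. Set
two of these members aside, and call their chosen vertices $t$ and $t'$.
These are not adjacent in $H$. For each other $i$, two applications of
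Proposition~\ref{prop:local} give a set $W_i\ni t,t'$ with $|W_i|\le2\beta$
that is rooted at $p_i$ in $H$. List it as $w_{i,1},\dots,w_{i,2\beta}$, with
repetitions allowed, beginning with $t,t'$.

Color each pair of indices by recording all equalities and all adjacencies in
$G$ among the entries of the two lists, and by recording which entries lie
in, or have a neighbor in, each of the two members. By Ramsey's theorem there
are $m$ indices, renumbered $1,\dots,m$, on which the color is constant. A
\emph{column} is a sequence $x_i=w_{i,\alpha}$ with $\alpha$ fixed. Each
column is constant or injective.

As long as there is a column with $x_i\in N_G(Z_i)$ for which the sets
$Z_i+x_i$ are pairwise anticomplete, replace each $Z_i$ by $Z_i+x_i$. The
coloring stays constant, and the process stops after at most $2\beta$ steps.
No hub is ever added, nor is $t$ or $t'$. So $(*)$ applies to the final
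frame, and its members have the same neighbors in $G$ and in $H$.

If $N(Z_1)\cap W_1$ were a clique of $H$, it would miss one of $t,t'$ and
separate that vertex from $p_1$ in $H[W_1]$. So it contains two vertices
$x_1,y_1$ that are not adjacent in $H$. In the corresponding columns, $x_i$
and $y_i$ are distinct vertices of $N(Z_i)$ and are not adjacent in $G$. By
$(*)$ the two columns are not both constant. Say $(x_i)$ is injective. From
here on we work in $G$.

Call the column $(x_i)$ \emph{spreading} if $x_i\in N(Z_h)$ for some
$i\ne h$. This then holds for all $i<h$ or for all $i>h$, so there are $k+1$
of the $x_i$ that have neighbors in each of $k+1$ members. If the $x_i$ were
pairwise non-adjacent, the column would be spreading, because the process has
stopped. Contracting members would give (O3). So $X=\{x_1,\dots,x_m\}$ is a
clique. For the same reason $Y=\{y_1,\dots,y_m\}$ is a clique, possibly with
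one vertex. As $x_iy_i$ is a non-edge for every $i$, the two cliques are
disjoint.

If $x_i\sim y_h$ for all $i\ne h$, we find (O2). If this holds exactly for
$i<h$, or exactly for $i>h$, we find a ladder of length $m-1\ge L$. So $X$ is
anticomplete to $Y$. Contract $Y$ to a vertex $v$ and each $Z_i$ to a vertex
$z_i$. If $(x_i)$ is spreading, we find (O3) with $w_0=v$. If not, contract
the edge $x_mz_m$ to a vertex $a_0$. With $a_i=x_i$ and $c_i=z_i$ for
$1\le i\le k$, we find (O4). This contradiction proves
Lemma~\ref{lem:stable}.
\end{proof}

Lemma~\ref{lem:twins} is a form of a standard Ramsey theorem for matrices;
compare \cite{DOOV}.

\begin{proof}[Proof of Lemma~\ref{lem:twins}]
Let $X_1$ contain one vertex of each twin class. As long as $|X_i|\ge2$,
choose a vertex $y_i$ such that $N[y_i]$ divides $X_i$ into two non-empty
parts. Let $X_{i+1}$ be a part of largest size, and pick $x_i$ in the other
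part. If $X_1$ is large, Ramsey's theorem gives a long subsequence on which
the equalities and adjacencies among $x_i,y_i,x_j,y_j$ are the same for all
$i<j$. Then $x_i\in N[y_i]$ holds for all $i$ or for none, and the relation
$x_j\in N[y_i]$ has the opposite truth value for all $j>i$.

The $x_i$ are distinct, and it follows that the $y_i$ are distinct too. As
there is no large stable set, both sequences form cliques. Every $x_j$ except
possibly the first lies outside some $N[y_i]$, so the cliques are disjoint
after we drop the first index. Four patterns of edges between them are
possible. Two give long ladders. The third is the complement of a perfect
matching and gives (O2). The fourth is a perfect matching. Its first $k+1$
edges $a_0v,a_1c_1,\dots,a_kc_k$ give (O4).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
Put $\sigma_0=0$ and $\sigma_{i+1}=(r\sigma_i)^2+k+2$. For some $i\le r$, no
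twin class has its size in $(\sigma_i,\sigma_{i+1}]$. Let $X$ be the union of
the classes of size at most $\sigma_i$, and call the other classes
\emph{big}. Then $|X|\le r\sigma_r$, and every big class has more than
$|X|^2+k+2$ vertices.

\emph{Case 1: $G-X$ is chordal.} Let $\Sigma$ be extreme of rank
$d=\ord(G)\ge2$, and suppose $d>(2^r+1)|X|$. By Theorem~\ref{thm:known}(i),
its principal submatrix on $V\setminus X$ is a sum of at most $2^r$ positive
semidefinite matrices, one for each maximal clique. The summand for some
clique $K$ has rank greater than $|X|$. Its range consists of vectors
$(u_v^Ty)_{v\notin X}$ with $y\in\R^d$, and these vanish outside $K$. Hence
some $y\ne0$ is orthogonal to all $u_v$ with $v\in V\setminus K$. Then $yy^T$
is compatible and not scalar. This shows $\ord(G)\le(2^r+1)|X|$.

\emph{Case 2: $G-X$ has a hole.} We use the following observation. Suppose
cliques $A,B,C,D$ with at least $k+2$ vertices each form a \emph{square}:
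cyclically consecutive ones are complete, and opposite ones are anticomplete.
Suppose that $A$ and $C$ each consist of twins, and that
$a,x_1,\dots,x_j,c$ is an induced path from $A$ to $C$ with $j\ge2$. Its
interior avoids the four cliques. Contracting $\{a,x_1,\dots,x_{j-1}\}$ to
$x$ and $\{x_j,c\}$ to $y$ gives (O5a). So no induced minor of $G$ contains
such a square and path.

The vertices of the hole lie in distinct big classes $E_1,\dots,E_l$. If
$l\ge5$, contract $k+2$ disjoint paths running through $E_4,\dots,E_l$. They
form a square with $E_1,E_2,E_3$, and one more such path contradicts the
observation. So four big classes $A,B,C,D$ form a square.

By the observation, $S=N(A)\cap N(C)$ separates $A$ from $C$. Let $\hat A$ be
the component of $G-S$ containing $A$, and put
$\hat C=V\setminus(S\cup\hat A)$. Define $T=N(B)\cap N(D)$, $\hat B$ and
$\hat D$ in the same way. Then $S\cup T$ is the disjoint union of
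\[
A'=T\cap\hat A,\quad B'=S\cap\hat B,\quad C'=T\cap\hat C,\quad
D'=S\cap\hat D,\quad O=S\cap T,
\]
and these sets are unions of twin classes. A vertex of $T$ that is
anticomplete to $A\cup C$ would give (O5a) with $x=y$. Hence
$A'\subseteq N[A]$, and similarly for $B',C',D'$.

Let $F$ be the set of non-edges inside $A'\cup B'\cup O$ or one of its three
cyclic shifts. We claim that all pairs of $F$ lie in $X$. If not, we may
assume that $A'\cup B'\cup O$ contains a big class $E$ and a vertex $x$
anticomplete to $E$. If both lie in $A'\cup O$, or both in $B'\cup O$, we
find (O5b). Otherwise we may assume $x\in A'$ and $E\subseteq B'$. Then
$A,E,C,D$ is a square, and there is an induced path from $E$ through $B$ and
$x$ to $D$. This contradicts the observation. So $|F|\le|X|^2$.

Put $H=G+F$. All neighbors of the \emph{corner} $\hat A\cap\hat B$ lie in
$K=A'\cup B'\cup O$, which is a clique of $H$. A prime set of $H$ that meets
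this corner therefore lies in $Q=(\hat A\cap\hat B)\cup K$. There are $|F|$
disjoint edges between $C$ and $D$, and each has neighborhood $K$ in $Q$. By
Lemma~\ref{lem:realize}, $H[Q]$ is a proper induced minor of $G$ and has
order at most $k$. The same holds for the other three corners.

All remaining prime sets of $H$ lie in $S\cup T$. The non-edges of
$H[S\cup T]$ are the pairs between $A'$ and $C'$ and between $B'$ and $D'$.
Such a graph has order at most two \cite{Lau}. Indeed, given a
representation, let $\Pi$ and $\Pi'$ be the orthogonal projections onto the
spans of the vectors of $A'$ and of $B'$. If $y$ is an eigenvector of
$\Pi+\Pi'$, then $\langle y,\Pi y\rangle=\langle y,\Pi'y\rangle$ is invariant
under both, so the orthogonal projection onto this space is compatible. We
conclude from Lemma~\ref{lem:basic} that $\ord(G)\le(|X|^2+1)\max(k,2)$.
\end{proof}

\begin{remark}
The number $N_k$ comes from repeated use of Ramsey's theorem and is very
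large. The proof gives an algorithm that lists the forbidden graphs, but not
a practical one. We do not know the true growth of $N_k$.
\end{remark}

\section{Complexity}
\label{sec:complexity}

\begin{theorem}
\label{thm:complexity}
For every fixed $k$, one can decide in polynomial time whether
$\ord(G)\le k$. Computing $\ord(G)$ is NP-hard.
\end{theorem}
\begin{proof}
\emph{(Fixed $k$)} By Lemma~\ref{lem:dim}, the existence of an extreme matrix
of given rank is a first-order statement about the reals. So the order is
computable \cite{Tar}, and the induced subgraphs in
Theorem~\ref{thm:main}(ii) can be checked in polynomial time. To find a hole
with more than $k+2$ vertices, run through the induced paths with $k+2$
vertices. For each one, delete the inner vertices and all their neighbors
other than the two ends, and test whether the ends are still connected.

\emph{(Hardness)} Let $G_0$ be a graph on a set $V_0$ of $n\ge3$ vertices, two
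of which, $\alpha$ and $\omega$, have degree one. It is NP-complete to decide
whether such a graph has a Hamiltonian path \cite{GJ}. Let $\mathcal E$
consist of the edges of $G_0$ and the singletons $\{\alpha\}$ and
$\{\omega\}$. Build $G$ from a clique on $V_0$ and a further vertex $o$ as
follows. For each $e\in\mathcal E$, add vertices $p_e,q_e$ and the edges
$op_e$, $p_eq_e$ and $q_ev$ for $v\in e$. We claim that $\ord(G)\ge2n+2$ if
and only if $G_0$ has a Hamiltonian path.

Let $v_1,\dots,v_n$ be such a path. Its ends are $\alpha$ and $\omega$. Put
$e_0=\{v_1\}$, $e_n=\{v_n\}$ and $e_j=\{v_j,v_{j+1}\}$ otherwise. With an
orthonormal basis $f_j,g_j$, $0\le j\le n$, define
\[
u_o=\sum_jf_j,\quad u_{p_{e_j}}=f_j-g_j,\quad u_{q_{e_j}}=g_j,\quad
u_{v_j}=f_j+g_j-f_{j-1}-g_{j-1},
\]
and let all other vectors be zero. This is a representation of $G$. A
compatible matrix preserves the planes $\langle f_j,g_j\rangle$ and is scalar
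on each of them, as in Example~\ref{ex:four}. The non-edges $ov_j$ make the
scalars equal. Hence $\ord(G)\ge2n+2$.

Conversely, let $\Sigma$ be extreme of rank at least $2n+2$. Let $H$ arise by
adding the $n$ edges $ov$, $v\in V_0$. Every prime set of $H$ lies in the
clique $V_0+o$ or in a set $Q_e=e\cup\{o,p_e,q_e\}$. The graph $H[Q_e]$ has
at most three non-edges, so $\ord(H)\le2$ by Lemma~\ref{lem:dim}. By
Lemma~\ref{lem:basic}(c), $\Sigma=\Sigma_0+\dots+\Sigma_n$, where each
$\Sigma_j\in\PP(H)$ has rank two and support in some $Q_{e_j}$, and the sum
of the ranges is direct.

The $e_j$ are distinct. Indeed, if $e_i=e_j$ with $i\ne j$, consider the
$10$-dimensional space of symmetric matrices with range in that of
$\Sigma_i+\Sigma_j$. As $G[Q_{e_j}]$ has at most five non-edges, this space
meets $\SSS(G)$ in dimension at least five, contrary to Lemma~\ref{lem:dim}.

Let $\phi_j\in\R^{V_0}$ consist of the entries $(\Sigma_j)_{ov}$. It vanishes
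outside $e_j$. If $\sum\lambda_j\phi_j=0$, then
$\sum\lambda_j\Sigma_j\in\SSS(G)$, so all $\lambda_j$ are equal by
Lemma~\ref{lem:dim}. Up to scaling, $\sum\phi_j=0$ is thus the only linear
relation. Hence the $\phi_j$ span $\R^{V_0}$, and each vertex of $V_0$ lies
in at least two of the $e_j$. In particular, both singletons occur. Then
$\sum|e_j|=2n$, so each vertex lies in exactly two of the $e_j$. The edges
among them form a path from $\alpha$ to $\omega$ and possibly some disjoint
cycles, and they cover $V_0$. The $\phi_j$ of a cycle would sum to zero,
which would be a second relation. So the path is Hamiltonian.
\end{proof}

\section{Statistical models with hidden variables}
\label{sec:stat}

The cone $\PP(G)$ is the set of covariance matrices of Gaussian vectors
$(Y_v)_{v\in V}$ in which non-adjacent coordinates are independent. Consider
vectors of the form
\begin{equation}
\label{eq:hidden}
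Y=\Gamma_1H_1+\dots+\Gamma_lH_l ,
\end{equation}
where $l$ is arbitrary, the hidden vectors $H_j$ are independent and standard
normal in $\R^k$, and each $\Gamma_j$ is a $V\times k$ matrix in which the
rows of non-adjacent vertices are orthogonal. The last condition says that no
hidden vector by itself creates a correlation across a non-edge. For $k=1$,
each hidden variable acts on a clique, and the covariance matrices obtained
form the image of the parametrization that Drton and Yu associate with the
clique complex of $G$ \cite[Thm.~2.1]{DY}.

\begin{proposition}
Every matrix in $\PP(G)$ is the covariance matrix of a vector
\eqref{eq:hidden} if and only if $\ord(G)\le k$.
\end{proposition}
\begin{proof}
The covariance matrix of $Y$ is $\sum\Gamma_j\Gamma_j^T$, and the possible
summands are exactly the matrices of rank at most $k$ in $\PP(G)$.
\end{proof}

For $k=1$, the holes are the only reason why the hidden variable model can
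fail to fill the cone \cite[Cor.~3.2]{DY}. By Theorem~\ref{thm:main}, a
failure for any $k$ is caused by a long hole or is already visible in a
margin of at most $N_k$ variables.

\end{document}
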